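# A single arc of the buckling–resonance interaction diagram determines a cantilever

Claude

*Autonomous unpublished manuscript*

**Abstract.** The squared natural frequencies of a beam, plotted against the axial force, form its interaction diagram. For the uniform simply supported beam this diagram consists of straight lines. The paper treats beams whose flexural rigidity and mass density are arbitrary positive Lipschitz functions. The linear law holds precisely when no end is clamped and the product of the two coefficients is constant. For a cantilever, all the branches of the diagram are proved to be analytic continuations of one another. Moreover, once the length is known, an arbitrarily short arc of any branch determines both coefficients. The fundamental frequency under small loads, with the supports unchanged, can therefore replace the three complete spectra of the classical inverse problem. A convergent finite element identification procedure is also given.

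## 1. Introduction

Buckling and resonance are governed by the same elastic stiffness. In buckling it competes with the work of a compressive force, and in resonance with inertia. A compressed column therefore vibrates more slowly than an unloaded one, and its lowest frequency vanishes at the critical load.

Carpinteri and Paggi [1] described this interaction by the eigenproblem

$$\det\big([K]-N[K_g]-\omega^2[M]\big)=0, \tag{1}$$

where $[K]$, $[K_g]$ and $[M]$ are the elastic stiffness, geometric stiffness and mass matrices. For their chains of rigid rods, and for the uniform simply supported beam, the solutions form straight lines in the $(N,\omega^2)$ plane. The lowest line is

$$(\omega/\omega_1)^2+N/N_1=1, \tag{2}$$

where $\omega_1$ is the unloaded fundamental frequency and $N_1$ is the first buckling load. Such a line carries only two numbers and does not identify the structure.

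In the engineering literature, Eq. (2) is used as an approximation for other supports [2,3]. Measured frequency–load curves are used to estimate or to bound $N_1$ [4,5]. Particular families of isospectral beams, including loaded ones, have also been constructed [6,7].

The theory of inverse problems asks instead for the whole distribution of rigidity and mass. One spectrum is not enough. The classical theory of Barcilon and Gladwell uses three complete spectra, obtained with three different supports [8,9]. Recent uniqueness and stability theorems for fourth-order operators also use several spectra, or a spectrum together with norming constants [10,11].

Results that use a single eigenvalue are available for second-order equations. McLaughlin and Rundell [12] vary a boundary condition, and Zhao, Qi and Chen [13] move a point interaction along the interval. Each recovers one coefficient. Analytic connection of all the eigenvalue branches, apart from the splitting due to symmetry, is known in other problems, such as Hill's equation [14] and the quartic oscillator [15].

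In this paper we determine how much information the diagram of a non-uniform cantilever contains. The main result is that **two different cantilevers of equal length have diagrams which meet in only finitely many points of any bounded region**. In particular, the fundamental frequency on any interval of loads determines both the rigidity and the mass density. To our knowledge, neither this result nor the connection between the branches on which it rests has been obtained before.

Discrete systems are examined first, then continuous beams, and finally the finite element procedure. The auxiliary estimates are proved in the Appendix.

## 2. Discrete mechanical systems

### 2.1. A cantilever with two degrees of freedom

Let us consider two rigid rods of unit length. They are joined to the ground and to each other by elastic hinges of rigidities $k_1,k_2$, and carry masses $m_1,m_2$ at their upper ends. With the absolute rotations as coordinates, $[K_g]$ is the identity and

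$$[K]=\begin{bmatrix}k_1+k_2&-k_2\\-k_2&k_2\end{bmatrix},\qquad [M]=\begin{bmatrix}m_1+m_2&m_2\\m_2&m_2\end{bmatrix}.$$

Writing $\lambda=\omega^2$, Eq. (1) becomes

$$N^2+(m_1+2m_2)N\lambda+m_1m_2\lambda^2-(k_1+2k_2)N-(k_1m_2+k_2m_1+4k_2m_2)\lambda+k_1k_2=0. \tag{3}$$

A double root would require the whole matrix in Eq. (1) to vanish, which is impossible for positive parameters. Since $[M]$ has distinct eigenvalues, Eq. (3) is a non-degenerate hyperbola. Any arc of the lower branch thus determines the upper one.

The structure is not always determined. Both $(k_1,k_2,m_1,m_2)=(4,1,1,1)$ and $(2,2,2,\tfrac12)$ give the same Eq. (3). Connection of the branches and identification of the structure are therefore separate questions.

### 2.2. Systems with $n$ degrees of freedom

Let $[K]$ and $[M]$ be positive definite, and put $t=N/N_1\in(0,1)$. Then

$$[K]-N[K_g]-(1-t)\omega_1^2[M]=(1-t)\big([K]-\omega_1^2[M]\big)+t\big([K]-N_1[K_g]\big). \tag{4}$$

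Both terms on the right are positive semidefinite. Hence the fundamental branch lies on or above the line (2). It touches the line at such a load if and only if some first vibration mode is also a first buckling mode. This classical argument [16] applies unchanged to the quadratic forms of a beam.

## 3. Continuous mechanical systems

### 3.1. Validity of the linear law for non-uniform beams

Let us consider a beam of length $l$, with flexural rigidity $p=EI$ and linear density $\mu$. Throughout, $p$ and $\mu$ are positive Lipschitz functions on $[0,l]$, and the axial force keeps its direction. The modes satisfy

$$(pv'')''+Nv''=\lambda\mu v. \tag{5}$$

Each end is clamped, hinged, sliding or free, and rigid motions are excluded.

A mode common to buckling and vibration solves $-N_1v''=\omega_1^2\mu v$. If an end is clamped, $v$ and $v'$ vanish there, so $v\equiv0$.

If no end is clamped, the beam is hinged–hinged or hinged–sliding. For a buckling mode the function $pv''+N_nv$ is affine, and the end conditions make it zero. Consequently

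$$(pv'')''+Nv''=N_n(N_n-N)\,v/p. \tag{6}$$

A common mode thus requires $p\mu=N_1^2/\omega_1^2$. Conversely, if $p\mu$ is constant, the buckling modes form a complete set of vibration modes for every $N$. Together with Section 2.2, this gives the following elementary criterion.

**Proposition 1.** *The fundamental frequency satisfies Eq. (2) at some load $0<N<N_1$ if and only if no end is clamped and $p\mu$ is constant. In that case all the branches are straight lines, $\lambda=N_n(N_n-N)/(p\mu)$.*

### 3.2. The cantilever as a perturbed string

Let the beam now be clamped at $z=0$ and free at $z=l$, and let $T=-N$ be the tension. With the moment $w$ and the transverse force $s$, the problem reads

$$v'=\theta,\quad \theta'=w/p,\quad w'=s+T\theta,\quad s'=\lambda\mu v,\qquad v(0)=\theta(0)=w(l)=s(l)=0. \tag{7}$$

The *interaction diagram* $\mathcal D$ is the set of real pairs $(T,\lambda)$ for which Eq. (7) has a nontrivial solution. It is the real zero set of the characteristic determinant, which is an entire function of $(T,\lambda)$.

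For $T\ge0$ the eigenvalues $\lambda_1(T)<\lambda_2(T)<\dots$ are positive and simple. Indeed, a double eigenvalue would have a mode with $w(0)=0$ and $s(0)=1$. All the coefficients in Eq. (7) are non-negative, so we would get $s(l)\ge1$.

The energy forms have a domain independent of $T$. By the Rellich–Kato theorem [17, Ch. VII], the eigenvalues are then given by real-analytic functions of $T$ on the whole real line. Only finitely many of their graphs meet a bounded region. These graphs are the *branches*, and we number them by their order at $T\ge0$.

We work in $L^2(\mu\,dz)$ with $\langle f,h\rangle=\int_0^l\mu fh\,dz$. We write $f\otimes f$ for the operator $h\mapsto\langle f,h\rangle f$. The letters $c,C$ denote positive constants. Let

$$(Hf)(z)=\int_0^l\min(z,\zeta)f(\zeta)\mu(\zeta)\,d\zeta$$

be the flexibility of a string fixed at $0$ and free at $l$. Its eigenvalues $\kappa_1>\kappa_2>\dots>0$ have orthonormal modes $u_n$, with $-\kappa_nu_n''=\mu u_n$ and $u_n(0)=u_n'(l)=0$. Therefore

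$$g_n:=\langle1,u_n\rangle=\kappa_nu_n'(0)\ne0 .$$

The buckling loads $N_j$ and the corresponding moments $w_j$ are defined by

$$-w_j''=N_jw_j/p,\qquad w_j'(0)=w_j(l)=0,\qquad \int_0^l w_j^2/p\,dz=1 .$$

Appendix 6.1 shows that

$$|w_j(z)|\le C,\qquad |w_j(0)|\ge c,\qquad N_j\ge cj^2,\qquad |N_i-N_j|\ge c|i^2-j^2|. \tag{8}$$

For $T>0$, let us apply a static load $\mu f$, so that $s'=\mu f$. The moment solves

$$w''-Tw/p=\mu f,\qquad w'(0)=-\langle1,f\rangle,\qquad w(l)=0. \tag{9}$$

Put $\rho_j=w_j(0)-w_j$. Multiplying Eq. (9) by $w_j$ and integrating gives $w=\sum_j\langle\rho_j,f\rangle w_j/(T+N_j)$. Moreover, integrating $(Tv-w)'=-s$ gives $Tv=Hf-(w(0)-w)$. Hence $Tv=A(T)f$, where

$$A(T)=H-Q(T),\qquad Q(T)=\sum_j\frac{\rho_j\otimes\rho_j}{T+N_j}. \tag{10}$$

Thus, for $T>0$, the $n$-th largest eigenvalue of $A(T)$ is $\xi_n(T)=T/\lambda_n(T)$. By Eq. (8), the series converges in norm for every complex $T\neq-N_j$.

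### 3.3. Connection between the branches

Let $F$ be an entire function of $(T,\lambda)$. We show that $F$ vanishes on branch $n$ if and only if it vanishes on branch $n+1$. The idea is that going around a pole of $Q$ preserves the index of an eigenvalue, whereas going through a pole changes it by one.

**Going around the poles.** Choose $d>0$ smaller than half the distance of each of $\kappa_n,\kappa_{n+1}$ from the rest of the spectrum of $H$. Consider the open set

$$\Omega=\Big\{T\in\mathbb C:\ \sum_j\frac{\|\rho_j\|^2}{|T+N_j|}<d\Big\}.$$

It contains all large positive $T$. It also contains the vertical half-line above any of its real points, and any given horizontal segment raised to a sufficient height. All its real points therefore lie in one connected component.

On $\Omega$ we have $\|Q\|<d$. Hence $A(T)$ has exactly one eigenvalue in each of the discs of radius $d$ about $\kappa_n$ and $\kappa_{n+1}$. These eigenvalues, $\xi_n(T)$ and $\xi_{n+1}(T)$, are holomorphic and nonzero. For real $T\in\Omega$ they are the $n$-th and $(n+1)$-th largest eigenvalues, by the min–max principle.

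By the identity theorem, for $i=n,n+1$, the function $F$ vanishes on branch $i$ if and only if $F(T,T/\xi_i(T))$ vanishes on some real interval contained in $\Omega$.

**Going through a pole.** Fix $R$ with $\|\rho_j\|^2\le Rd/2$ for all $j$. Put $T=-N_j+\tau$, with $\tau$ real and $|\tau|<2R$, and write

$$A(T)=B_j(\tau)-\frac{\rho_j\otimes\rho_j}{\tau}.$$

By Eq. (8), $\sum_{i\ne j}\|\rho_i\|^2/|T+N_i|=O(j^{-1}\log j)$ uniformly in $\tau$. Hence $B_j(\tau)\to H$ uniformly as $j\to\infty$, and the points $\tau=\pm R$ belong to $\Omega$ for large $j$.

Let $\alpha_n(\tau)>\alpha_{n+1}(\tau)>0$ be the $n$-th and $(n+1)$-th largest eigenvalues of $B_j(\tau)$. Their normalized eigenvectors, with suitable signs, tend to $u_n$ and $u_{n+1}$. The orthonormal sequence $w_j$ tends weakly to zero, so

$$\langle\rho_j,u_i\rangle=w_j(0)g_i+o(1),\qquad i=n,n+1 .$$

These numbers stay away from zero. We can therefore fix $j$ so large that neither eigenvector is orthogonal to $\rho_j$, for any $|\tau|<2R$.

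Consider now the equation

$$\tau+\big\langle\rho_j,(\xi-B_j(\tau))^{-1}\rho_j\big\rangle=0. \tag{11}$$

On $\alpha_{n+1}<\xi<\alpha_n$, its left side has a negative $\xi$-derivative and decreases from $+\infty$ to $-\infty$. It has a unique root $\xi_*(\tau)$ there. By the implicit function theorem, this root is real-analytic on $|\tau|<2R$, including $\tau=0$.

For $\tau\ne0$, $\xi_*$ is an eigenvalue of $A(T)$, with eigenvector $(\xi_*-B_j)^{-1}\rho_j$. The difference $A-B_j$ has rank one. It is negative for $\tau>0$ and positive for $\tau<0$. Interlacing of eigenvalues then gives

$$\xi_*=\xi_n\ \text{ near }\tau=R,\qquad \xi_*=\xi_{n+1}\ \text{ near }\tau=-R .$$

The analytic function $F(T,T/\xi_*(\tau))$ vanishes near $\tau=R$ if and only if it vanishes near $\tau=-R$. This proves the claim.

Finally, an infinite bounded subset of $\mathcal D$ has infinitely many points on one branch. If $F$ vanishes at these points, it vanishes on that whole branch. We have obtained the following result.

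**Proposition 2.** *An entire function which vanishes on an infinite bounded subset of the diagram of a cantilever vanishes on the whole diagram.*

In particular, no arc of the diagram is algebraic, because a polynomial vanishing on it would have infinitely many roots $\lambda$ for each $T$. No polynomial correction of Eq. (2) can be exact for any cantilever.

### 3.4. Determination of the mass density

Let a second cantilever be marked by a tilde, and suppose that $\mathcal D\cap\tilde{\mathcal D}$ has an infinite bounded subset. Applying Proposition 2 to the two characteristic determinants gives $\mathcal D=\tilde{\mathcal D}$. Hence $\xi_n(T)=\tilde\xi_n(T)$ for all $n$ and all $T>0$.

The change of scale

$$l\to\gamma l,\qquad p(z)\to\gamma^2p(z/\gamma),\qquad \mu(z)\to\gamma^{-2}\mu(z/\gamma) \tag{12}$$

does not alter the diagram. We use it to arrange that $p(0)=\tilde p(0)=a^2$, with $a>0$.

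Put $T=\varepsilon^{-2}$. Define $h=\Gamma f$, the function $\psi$ and the number $m$ by

$$-h''+Th/p=\mu f,\qquad h(0)=h(l)=0,$$

$$-\psi''+T\psi/p=0,\qquad \psi(0)=1,\quad\psi(l)=0,\qquad m=-1/\psi'(0).$$

Green's formula gives $(\Gamma f)'(0)=\langle\psi,f\rangle$. The solution of Eq. (9) is therefore $w=-\Gamma f+m\langle1-\psi,f\rangle\psi$, and

$$Q=\Gamma+m\,(1-\psi)\otimes(1-\psi). \tag{13}$$

Appendix 6.2 proves the following estimates as $\varepsilon\to0$:

$$0\le\psi\le e^{-cz/\varepsilon},\qquad m=a\varepsilon+O(\varepsilon^2), \tag{14a}$$

$$\|\Gamma\|=O(\varepsilon^2),\qquad \varepsilon^{-2}\Gamma f\to p\mu f\ \text{ in }L^2\text{ for each }f, \tag{14b}$$

$$\langle u_n,\Gamma u_n\rangle=\varepsilon^2\!\int_0^l p\mu^2u_n^2\,dz-\varepsilon^3p(l)^{3/2}\mu(l)^2u_n(l)^2+O(\varepsilon^{7/2}), \tag{14c}$$

$$|\psi-\tilde\psi|\le C\varepsilon e^{-cz/\varepsilon}\qquad\text{if } l=\tilde l. \tag{14d}$$

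Here and below, $n$ is fixed when the limit is taken.

Since $|u_n|\le Cz$, we have $\langle u_n,\psi\rangle=O(\varepsilon^2)$. Also $\|Q\|=O(\varepsilon)$. First-order perturbation theory yields

$$\xi_n(T)=\kappa_n-a\varepsilon g_n^2+O(\varepsilon^2). \tag{15}$$

For a uniform beam this is the familiar end correction of a stiff string [18]. Comparing the two cantilevers gives $\kappa_n=\tilde\kappa_n$ and $g_n^2=\tilde g_n^2$ for every $n$.

Let $\varphi(z,\sigma)$ solve $-\varphi''=\sigma\mu\varphi$ with $\varphi(l)=1$ and $\varphi'(l)=0$. With $\kappa=1/\sigma$, direct substitution shows that

$$y:=(\kappa-H)^{-1}1=\frac{\sigma\varphi}{\varphi(0)},\qquad W:=\langle1,y\rangle=\sum_n\frac{g_n^2}{\kappa-\kappa_n}=\frac{\varphi'(0)}{\varphi(0)}. \tag{16}$$

Hence $W=\tilde W$. We now use Krein's uniqueness theorem [19]: *the function $W$ determines the length and the density of a finite string with positive integrable density and a free right end.* It gives $l=\tilde l$ and $\mu=\tilde\mu$.

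### 3.5. Determination of the flexural rigidity

The two cantilevers now have the same $H$. It remains to show that the Lipschitz function

$$q=(p-\tilde p)\mu^2,\qquad q(0)=0,$$

vanishes identically.

**Two further orders of the expansion.** Put $x_n=\sum_{i\ne n}g_iu_i/(\kappa_n-\kappa_i)$. Let $U_n,\tilde U_n$ be the eigenvectors of $A,\tilde A$ whose component along $u_n$ equals one. By Eqs. (13) and (14), $Qu_n=a\varepsilon g_n\cdot1+O(\varepsilon^{3/2})$ in norm. Therefore both eigenvectors have the form

$$u_n-a\varepsilon g_nx_n+O(\varepsilon^{3/2}).$$

The quantity $\beta(\varepsilon)=(m-\tilde m)/\varepsilon^2$ is bounded and independent of $n$. Write

$$Q-\tilde Q=\Gamma-\tilde\Gamma+\varepsilon^2\beta\;1\otimes1+E .$$

By Eqs. (14a) and (14d),

$$\|\tilde\psi\|=O(\varepsilon^{1/2}),\quad \|\psi-\tilde\psi\|=O(\varepsilon^{3/2}),\quad \langle u_n,\tilde\psi\rangle=O(\varepsilon^2),\quad \langle u_n,\psi-\tilde\psi\rangle=O(\varepsilon^3).$$

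It follows that $\|E\|=O(\varepsilon^{5/2})$, $\langle u_n,Eu_n\rangle=O(\varepsilon^4)$ and $\|Q-\tilde Q\|=O(\varepsilon^2)$.

Since $\xi_n=\tilde\xi_n$, symmetry gives the exact identity $\langle U_n,(Q-\tilde Q)\tilde U_n\rangle=0$. We expand it with Eqs. (14b) and (14c) and divide by $\varepsilon^2$. With $b=\mu(l)^2\big(p(l)^{3/2}-\tilde p(l)^{3/2}\big)$, and with integrals taken over $[0,l]$, the result is

$$\int qu_n^2+\beta g_n^2-\varepsilon\Big[b\,u_n(l)^2+2ag_n\Big(\int qu_nx_n+\beta g_n\langle1,x_n\rangle\Big)\Big]=o(\varepsilon).$$

The case $n=1$ shows that $\beta=\beta_0+a\beta_1\varepsilon+o(\varepsilon)$ for some constants $\beta_0,\beta_1$. Then, for every $n$,

$$\int qu_n^2+\beta_0g_n^2=0, \tag{17a}$$

$$2g_n\Big(\int qu_nx_n+\beta_0g_n\langle1,x_n\rangle\Big)=\beta_1g_n^2-\frac ba\,u_n(l)^2. \tag{17b}$$

**Summation over the modes.** Let $G(z,\zeta;\sigma)=\sum_nu_n(z)u_n(\zeta)/(\kappa_n^{-1}-\sigma)$ be the Green function of the string. Define

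$$\Phi(\sigma)=\int qy^2+\beta_0W^2-\beta_1W+\frac ba\,\sigma^2G(l,l;\sigma).$$

Near $\kappa=\kappa_n$ we have $y=g_nu_n/(\kappa-\kappa_n)+x_n+O(\kappa-\kappa_n)$. The function $\sigma^2G(l,l;\sigma)$ has a simple pole in $\kappa$, with residue $u_n(l)^2$. Equation (17a) thus cancels the double pole of $\Phi$, and Eq. (17b) cancels the simple pole. Hence $\Phi$ is entire in $\sigma$, and $\Phi(0)=0$.

By Appendix 6.3, $\Phi$ is bounded by a fixed power of $|\sigma|$ on a sequence of expanding circles. It is therefore a polynomial.

For $\sigma=-k^2$ and $k\to\infty$, the same appendix gives $|y|\le2k^2e^{-ckz}$ and $c/k\le G(l,l;\sigma)\le C/k$. Since $|q|\le Cz$, the first three terms of $\Phi$ are $O(k^2)$. If $b\ne0$, the last term has exact order $k^3$, which is impossible for a polynomial in $k^2$. We conclude that $b=0$, that is $q(l)=0$, and that $\Phi=\beta_2\sigma$ for a constant $\beta_2$. By Eq. (16),

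$$\sigma^2\int q\varphi^2=-\beta_0\varphi'(0)^2+\beta_1\varphi(0)\varphi'(0)+\beta_2\sigma\varphi(0)^2. \tag{18}$$

**Elimination of the three constants.** For a function $h$ with Lipschitz second derivative, put

$$Jh=4\mu h'+2\mu'h,\qquad \Lambda[h]=2h\varphi'^2-2h'\varphi\varphi'+(h''+2\sigma\mu h)\varphi^2 .$$

Differentiation gives the classical identity for squared solutions,

$$\Lambda[h]'=(h'''+\sigma Jh)\varphi^2. \tag{19}$$

Choose $h_0=-(\beta_0+\beta_1z)/2$, and define $h_1$ by

$$h_1'''=Jh_0,\qquad h_1(0)=h_1'(0)=0,\qquad h_1''(0)=2\mu(0)h_0(0)-\beta_2 .$$

For $h=h_0-\sigma h_1$ we have $h'''+\sigma Jh=-\sigma^2Jh_1$. Moreover, $\Lambda[h](0)$ equals the right side of Eq. (18). Integrating Eq. (19) then gives

$$\sigma^2\int(q-Jh_1)\varphi^2=\sigma\big[2\mu(l)h_0(l)-h_1''(l)\big]-2\sigma^2\mu(l)h_1(l). \tag{20}$$

The integral is entire in $\sigma$. Hence the square bracket vanishes, and the integral is independent of $\sigma$. The completeness property in Appendix 6.4 now gives $q=Jh_1$ almost everywhere, and so $h_1(l)=0$.

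Let $z\to l$ in $q=4\mu h_1'+2\mu'h_1$, through points where this equality holds. Since $q(l)=0$ and $\mu'$ is bounded, we obtain $h_1'(l)=0$. Thus $h_1$ and $h_1'$ vanish at both ends, and consequently

$$\int h_1''=\int zh_1''=0 .$$

On the other hand, integrating $h_1'''=Jh_0$ from the value $h_1''(l)=2\mu(l)h_0(l)$ gives

$$h_1''(z)=2\mu(z)h_0(z)-2h_0'\int_z^l\mu\,d\zeta .$$

The first integral condition becomes $2h_0(0)\int\mu=0$. The second then becomes $h_0'\int\mu z^2=0$. Therefore $h_0=0$, $h_1=0$ and $q=0$. This completes the proof of the main result.

**Theorem.** *Let two cantilevers have positive Lipschitz rigidities and densities. If their interaction diagrams have infinitely many common points in a bounded region, then*

$$\tilde p(\gamma z)=\gamma^2p(z),\qquad \tilde\mu(\gamma z)=\gamma^{-2}\mu(z),\qquad \gamma=\tilde l/l .$$

*Conversely, two cantilevers related in this way have the same diagram. In particular, when the length is known, the fundamental frequency at any infinite bounded set of loads below $N_1$ determines both $p$ and $\mu$.*

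Multiplying $p$ and $\mu$ by constants only rescales the axes of the diagram. Hence any arc of the nondimensional curve of $(\omega/\omega_1)^2$ against $N/N_1$ determines the two profiles $p/p(0)$ and $\mu/\mu(0)$ as functions of $z/l$.

### 3.6. Role of the hypotheses

*Finitely many measurements never suffice.* The frequencies depend continuously on the coefficients. A continuous map from an open family of cantilevers with $k+1$ parameters into $\mathbb R^k$ cannot be injective.

*The common points must lie in a bounded region.* Consider the conjugate cantilever with rigidity $C/\mu(l-z)$ and density $C/p(l-z)$ [9]. At $N=0$ it has the modes $w(l-z)$ and the same infinite spectrum as the original one.

*The free end cannot be replaced by a hinge or a clamp.* For $\nu>-1/l$, put $Z(z)=(1+\nu l)z/(1+\nu z)$, and consider the substitution

$$\hat v=(Z')^{-1/2}v(Z),\qquad \hat p=(Z')^{-2}p(Z),\qquad \hat\mu=(Z')^{2}\mu(Z),$$

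which is of the type used in [6]. It gives $\hat v''=(Z')^{3/2}v''(Z)$ and $\hat w=(Z')^{-1/2}w(Z)$. It therefore preserves Eq. (5) for every $N$, as well as hinged and clamped ends. For $\nu\neq0$ it produces a different beam with the same length and the same diagram.

## 4. Finite element procedure

The Theorem allows Eq. (1) to be used in reverse. Let $l$ be known. Let $\mathcal K$ be the set of pairs $(p,\mu)$ with prescribed positive lower and upper bounds and a prescribed bound on their Lipschitz constants. We assume that $\mathcal K$ contains the true pair. Choose distinct loads $N^{(1)},N^{(2)},\dots$ in a closed bounded interval below its buckling load.

Stage $k$ of the procedure has three steps.

1. Measure the squared fundamental frequencies $d_{k1},\dots,d_{kk}$ at the first $k$ loads, with errors at most $\eta_k$, where $\eta_k\to0$.
2. Assemble Eq. (1) with Hermite cubic elements and exact integration, on nested meshes whose size tends to zero. Denote its lowest root $\omega^2$ by $\lambda^{[k]}(N;p,\mu)$.
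3. Choose a pair $(p_k,\mu_k)\in\mathcal K$ which minimizes $\sum_{i\le k}2^{-i}\,|\lambda^{[k]}(N^{(i)};p,\mu)-d_{ki}|$.

The set $\mathcal K$ is compact in the uniform norm, so the minimum exists. The continuous functions $\lambda^{[k]}$ decrease to the exact lowest eigenvalue, which is also continuous. By Dini's theorem, the convergence is uniform in the coefficients and in the load.

The misfit in step 3 therefore converges uniformly on $\mathcal K$ to the exact misfit over all the loads. By the Theorem, the true pair is the only zero of this limit. Every limit point of the minimizers is such a zero. Hence **$p_k$ and $\mu_k$ converge uniformly to the true rigidity and density**.

## 5. Discussion and conclusions

The linear law found in [1] for the uniform simply supported beam extends exactly to the beams without a clamped end for which $p\mu$ is constant. In that class the modes do not depend on the load, and the fundamental branch carries two numbers. For a cantilever, the departure from the straight line encodes the entire structure.

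The clamp is responsible for both parts of the result. It couples each string mode to the high buckling modes, which joins the branches into one analytic curve. Under large tension it also produces a boundary layer, whose effect on the frequencies reveals the mass density and, two orders later, the rigidity. Large tensions and high buckling loads occur only in the proof. The data may be confined to arbitrarily small forces.

Compared with the three-spectra theory [8,9], no higher mode and no change of support is required. However, the proof uses analytic continuation and gives no rate of convergence for Section 4. The problem should be expected to be severely ill-conditioned. Quantitative stability, stepped beams, and uniqueness for other supports up to their evident symmetries remain open.

## 6. Appendix: auxiliary estimates

### 6.1. Buckling modes

For $-w''=k^2w/p$ with $w'(0)=0$, put $w=r\cos\vartheta$ and $w'=-kp^{-1/2}r\sin\vartheta$, with $\vartheta(0)=0$. Then

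$$\vartheta'=kp^{-1/2}+\frac{p'}{4p}\sin2\vartheta,\qquad \frac{r'}{r}=\frac{p'}{2p}\sin^2\vartheta .$$

Hence $r(z)/r(0)$ lies between two positive constants independent of $k$. For a normalized mode,

$$\int r^2/p=\int w^2/p+k^{-2}\int w'^2=2,$$

which gives the first two bounds in Eq. (8).

Differentiating the equation for $\vartheta$ with respect to $k$ gives $0<\partial_k\vartheta(l,k)\le C$. Also $\vartheta(l,0)=0$ and $\vartheta(l,\sqrt{N_j})=(j-\tfrac12)\pi$. Therefore $\sqrt{N_j}\ge cj$ and $|\sqrt{N_i}-\sqrt{N_j}|\ge c|i-j|$, which gives the other two bounds.

### 6.2. Boundary layers

Let $L=-d^2/dz^2+T/p$, and choose $c$ with $4c^2\le\min(1/p,1/\tilde p)$. The maximum principle gives $0\le\psi,\tilde\psi\le e^{-2cz/\varepsilon}$. If $l=\tilde l$ and $p(0)=\tilde p(0)$, then

$$|L(\psi-\tilde\psi)|\le CTz\,e^{-2cz/\varepsilon}\le CT\varepsilon\,e^{-cz/\varepsilon},\qquad Le^{-cz/\varepsilon}\ge3c^2Te^{-cz/\varepsilon}.$$

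A second application of the maximum principle gives Eq. (14d).

Under the same conditions, Green's formula gives

$$\frac1m-\frac1{\tilde m}=T\int\Big(\frac1p-\frac1{\tilde p}\Big)\psi\tilde\psi=O(1).$$

For the constant rigidity $\tilde p=a^2$ we have $\tilde m=a\varepsilon\tanh(l/(a\varepsilon))$. This proves Eq. (14a).

Next, $\Gamma f=(L_0+T)^{-1}(p\mu f)$, where $L_0=-p\,d^2/dz^2$ has Dirichlet conditions. This operator is positive and self-adjoint in $L^2(dz/p)$, so the spectral theorem gives Eq. (14b).

Finally, let $V=p\mu u_n$, which is Lipschitz with $V(0)=0$. We have

$$\langle u_n,\Gamma u_n\rangle=\max_{h(0)=h(l)=0}\int\big(2Vh/p-h'^2-Th^2/p\big).$$

The substitution $h=\varepsilon^2(V-e)$ transforms this into

$$\varepsilon^2\int V^2/p-\varepsilon^4\min_{e(0)=0,\ e(l)=V(l)}\int\big((e'-V')^2+Te^2/p\big).$$

If $V'$ is omitted, the minimum equals $V(l)^2/(\varepsilon\sqrt{p(l)})+O(1)$, by Eq. (14a) applied at the other end. By the triangle inequality, restoring $V'$ changes the square root of the minimum by at most $\|V'\|_{L^2}$. The minimum itself thus changes by $O(\varepsilon^{-1/2})$, and Eq. (14c) follows.

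### 6.3. Bounds for the string

Since $\kappa_n^{-1}\ge cn^2$, there are arbitrarily large circles $|\sigma|=R$ at distance at least one from all the points $\kappa_n^{-1}$. On these circles, $\|(1-\sigma H)^{-1}\|\le1+R$. Now

$$y=\sigma(1-\sigma H)^{-1}1,\qquad G=\min(z,\zeta)+\sigma\big\langle\min(z,\cdot),(1-\sigma H)^{-1}\min(\zeta,\cdot)\big\rangle .$$

Hence $\|y\|$, $|W|$ and $\sup|G|$ are $O(R^2)$ there. By Cauchy's estimates, an entire function bounded by a fixed power of $R$ on these circles is a polynomial.

For $\sigma=-k^2$, comparison with the constant density $\min\mu$ gives $0<\varphi(z)/\varphi(0)\le2e^{-ckz}$. Moreover,

$$G(z,z;-k^2)=\sup_{h(0)=0}\frac{h(z)^2}{\int(h'^2+k^2\mu h^2)} .$$

The inequality $h(z)^2\le2\|h\|_{L^2}\|h'\|_{L^2}$ gives $G(z,z)\le C/k$. The Cauchy–Schwarz inequality then gives $|G(z,\zeta)|\le C/k$. The trial function $\max\{0,1-k(l-z)\}$ gives $G(l,l)\ge c/k$ for large $k$.

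### 6.4. Completeness of the squared solutions

Let $f$ be bounded, and suppose that $\int f\varphi^2=c_0$ for all $\sigma$. We show that $f=0$ almost everywhere. The argument is a linearized version of Bennewitz's proof of the Borg–Marchenko theorem [20].

Let $\chi$ solve the string equation with $\chi(0)=0$ and $\chi'(0)=1$. Then $G(z,\zeta)=\chi(z)\varphi(\zeta)/\varphi(0)$ for $z\le\zeta$. The function

$$Y(z,\zeta)=\frac{\chi(z)\varphi(\zeta)-\varphi(z)\chi(\zeta)}{\varphi(0)}$$

solves the string equation in $z$, with value $0$ and slope $1$ at $z=\zeta$. It is therefore entire in $\sigma$.

Fix $z$ and put $P(\sigma)=\int_0^zf(\zeta)Y(z,\zeta)^2\,d\zeta$. Expanding the square and using the hypothesis, we obtain

$$P=c_0G(z,l)^2-\int_z^lf\,G(z,\zeta)^2d\zeta+\int_0^zf\,\big[G(z,\zeta)^2-2G(z,z)G(\zeta,\zeta)\big]d\zeta .$$

By Appendix 6.3, $P$ is a polynomial which tends to zero as $\sigma\to-\infty$. Hence $P\equiv0$. At $\sigma=0$ this reads $\int_0^zf(\zeta)(z-\zeta)^2d\zeta=0$ for every $z$. Three differentiations give $f=0$ almost everywhere.
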